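\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{qu}[thm]{Question}

\newcommand{\K}{\mathcal{K}}

\begin{document}
\title{$\K(M)$-bases and Countable Scattered Height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a separable metric space $M$, a $\K(M)$-base at a point is a neighborhood base indexed, in an inclusion-reversing way, by the compact subsets of $M$. Feng proved that every compact space of countable scattered height with a $\K(M)$-base at each point is countable, which solved Problem 8.6.8 of Banakh. We give a short, self-contained proof. It replaces the passage through countable tightness and first-countability by the choice of one least ordinal and one sequence.
\end{abstract}

\maketitle

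\section{Introduction}

Given a poset $P$ and a point $x$ of a space $X$, a \emph{$P$-base at $x$} is a neighborhood base $\{U_p:p\in P\}$ at $x$ in which $p\leq q$ implies $U_q\subseteq U_p$. If every point has one, $X$ is said to have a \emph{$P$-base}. The posets of interest here are $\omega^\omega$, ordered coordinatewise, and the family $\K(M)$ of compact subsets of a separable metric space $M$, ordered by inclusion. Compact spaces are taken to be Hausdorff.

Banakh \cite{Ban} showed that an $\omega^\omega$-base forces a compact space of finite scattered height to be countable, and asked in Problem 8.6.8 about countable height. Dow and Feng \cite{DF} extended the finite height result to all posets of calibre $(\omega_1,\omega)$. Feng \cite[Proposition 3.1]{Feng} then solved the problem in ZFC, for all the posets $\K(M)$. His proof is a transfinite induction on the height, with a case analysis at limit and at successor stages to establish countable tightness. It then applies a theorem of \cite{DF}, according to which a countably tight compact space with a $\K(M)$-base is first-countable. The proof of that theorem, in turn, adapts methods of Cascales, Orihuela and Tkachuk \cite{COT} to the Hausdorff metric on $\K(M)$.

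We prove Feng's theorem directly from the definitions, with no use of tightness, no topology on $\K(M)$, and no distinction between limit and successor ordinals. Two of the ingredients are borrowed. The sets $F(O)$ below, and the device of bounding a sequence of compact sets that approaches a compact set, come from \cite{COT}; see also \cite{DF}. Covering a countable derived set by a countable open set is a step in the finite height argument of \cite{DF}. A related fact, not needed here, is that countably compact spaces of countable scattered height are compact, by a theorem of Wicke and Worrell \cite{WW}. The simplification comes from minimizing the order of the derived set over \emph{all neighborhoods} of a compact subset of $M$. A single sequence can then approach that compact set and visit every lower derived set infinitely often.

The paper is arranged as follows. Section~\ref{prelim} records two standard facts about $\K(M)$. Section~\ref{scs} contains the proof of the theorem, the answer to Banakh's problem, and some comments on the hypotheses.

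\section{Preliminaries}\label{prelim}

Countable sets may be finite or empty. For a subset $p$ of a metric space, $B(p,\epsilon)$ is the union of the open $\epsilon$-balls centered at the points of $p$.

\begin{prop}\label{union}
Let $p,p_1,p_2,\dots$ be compact subsets of a metric space with $p_n\subseteq B(p,1/n)$ for all $n$. Then $p\cup\bigcup_n p_n$ is compact.
\end{prop}

\begin{proof}
Finitely many members of a given open cover suffice to cover $p$. Their union contains $B(p,1/n)$ for large $n$, so it contains all but finitely many $p_n$. The remaining $p_n$ have compact union.
\end{proof}

The next fact is needed only to deduce the case of $\omega^\omega$-bases.

\begin{prop}\label{baire}
A space with an $\omega^\omega$-base has a $\K(M)$-base, where $M$ is the Baire space $\omega^\omega$.
\end{prop}

\begin{proof}
Each compact $p\subseteq\omega^\omega$ has a coordinatewise supremum $\sup p\in\omega^\omega$. The map $p\mapsto\sup p$ is order-preserving and onto. So an $\omega^\omega$-base $\{U_f:f\in\omega^\omega\}$ at a point yields the $\K(M)$-base $\{U_{\sup p}:p\in\K(M)\}$.
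\end{proof}

\section{Scattered Compact Spaces}\label{scs}

Write $A'$ for the set of points of $A$ that are not isolated in $A$. The derived sets of a space $X$ are the decreasing closed sets given by $X^{(0)}=X$ and $X^{(\beta)}=\bigcap_{\gamma<\beta}(X^{(\gamma)})'$ for $\beta>0$. The space has \emph{countable scattered height} if $X^{(\alpha)}=\emptyset$ for some countable ordinal $\alpha$. Such a space is \emph{scattered}: every nonempty subspace has an isolated point.

For $\beta>0$ and a compact set $K\subseteq X$, we have the following.
\begin{equation}\tag{$*$}\label{star}
\text{If $K\cap X^{(\gamma)}$ is infinite for all $\gamma<\beta$, then $K\cap X^{(\beta)}\neq\emptyset$.}
\end{equation}
Indeed, an infinite compact set has a non-isolated point, so the sets $K\cap(X^{(\gamma)})'$, $\gamma<\beta$, form a chain of nonempty closed subsets of $K$. Their intersection is $K\cap X^{(\beta)}$.

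\begin{thm}[Feng]\label{main}
Let $M$ be a separable metric space. Every compact space $X$ of countable scattered height with a $\K(M)$-base is countable, and therefore metrizable.
\end{thm}

\begin{proof}
Suppose $X$ is uncountable. By compactness, some point has no countable neighborhood. As $X$ is scattered, there is such a point $x$ with a closed neighborhood $C$ containing no other such point. Thus $Y=C\setminus\{x\}$ is uncountable, and each of its points has a countable open neighborhood in $X$.

Let $\{U_p:p\in\K(M)\}$ be a $\K(M)$-base at $x$. Passing to interiors, we may take the $U_p$ to be open. The compact sets $F_p=C\setminus U_p$ increase with $p$, and their union is $Y$. For open $O\subseteq M$, put
\[
F(O)=\bigcup\{F_q: q\in\K(M),\ q\subseteq O\}.
\]

\noindent\textbf{Claim.} \emph{Every $p\in\K(M)$ lies in an open set $O$ with $F(O)$ countable.}
\smallskip

Let $\beta$ be the least ordinal such that $F(O)\cap X^{(\beta)}$ is countable for some open $O\supseteq p$, and fix such an $O$. This ordinal exists and is countable, because $X$ has countable height. We must show that $\beta=0$, so assume $\beta>0$. Cover the countable subset $F(O)\cap X^{(\beta)}$ of $Y$ by a countable open set $W\subseteq X$.

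List the ordinals below $\beta$ as $\gamma_1,\gamma_2,\dots$, each one infinitely often, and let $O_n=O\cap B(p,1/n)$. By the minimality of $\beta$, every set $F(O_n)\cap X^{(\gamma_n)}$ is uncountable. So we can pick distinct points
\[
y_n\in \bigl(F(O_n)\cap X^{(\gamma_n)}\bigr)\setminus W,
\]
and compact sets $p_n\subseteq O_n$ with $y_n\in F_{p_n}$. By Proposition~\ref{union}, $q=p\cup\bigcup_n p_n$ is a compact subset of $O$. The compact set $F_q\setminus W$ contains every $y_n$, so it meets $X^{(\beta)}$ by \eqref{star}. But $F_q\cap X^{(\beta)}\subseteq F(O)\cap X^{(\beta)}\subseteq W$. This contradiction proves the Claim.
\smallskip

Fix a countable base of $M$. Since $p$ is compact, the set $O$ in the Claim can be shrunk to a finite union of basic sets that still contains $p$, and then $F_p\subseteq F(O)$. There are only countably many such unions. Hence $Y$ is covered by countably many countable sets $F(O)$, a contradiction.

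So $X$ is countable. Countably many continuous functions then separate its points, and they embed $X$ in $[0,1]^\omega$.
\end{proof}

The solution of Banakh's problem \cite[Corollary 3.2]{Feng} follows.

\begin{cor}
For a compact space $X$, being countable is equivalent to having both countable scattered height and an $\omega^\omega$-base.
\end{cor}

\begin{proof}
One direction is Theorem~\ref{main} with Proposition~\ref{baire}. Conversely, let $X$ be countable. By the Baire category theorem, its derived sets decrease strictly until they are empty, which must happen at a countable stage. Also, $X$ is metrizable, and the balls $B(\{x\},2^{-f(0)})$, $f\in\omega^\omega$, form an $\omega^\omega$-base at $x$.
\end{proof}

The proof of Theorem~\ref{main} uses less than the theorem assumes. The space $M$ may depend on the point $x$, and the neighborhoods $U_p$ need not form a base: it suffices that they decrease with $p$ and have intersection $\{x\}$. Separability enters only in the final count. If $M$ is a metric space of weight at most $\kappa$, with $\kappa$ infinite, the same argument gives $|X|\leq\kappa$. To see this, read ``of size at most $\kappa$'' for ``countable'' in the argument for countability, except where the word refers to the height or to $\beta$.

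The countability of the height is what allows the listing $\gamma_1,\gamma_2,\dots$. It cannot be dropped, since $\omega_1+1$ has a $\K(\mathbb{Q})$-base \cite{DF}.

Recall that a poset has calibre $(\omega_1,\omega)$ if each of its uncountable subsets contains an infinite bounded set. The posets $\K(M)$ have this property for separable metric $M$, but our argument relies on the metric of $M$ and does not decide the following question. Feng and Gartside \cite{FG} answered it positively for hereditarily meta-Lindel\"of spaces.

\begin{qu}[{\cite[Question 3.3]{Feng}}]
Does Theorem~\ref{main} remain true when $\K(M)$ is replaced by an arbitrary poset of calibre $(\omega_1,\omega)$?
\end{qu}

\end{document}
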